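\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\negl}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{On the lower tail phase boundary for general subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_H$ count the copies of $H$ in $\mathcal G(n,p)$. Zhao showed that the variational problem for the event $X_H\le r^{e(H)}\EE X_H$ is solved by a constant graphon when $r$ is close to $1$. We show that the size of this replica symmetric phase is governed by the chromatic number. In the sparse limit the phase ends at $1-r=(1+o(1))\sqrt{2/\chi(H)}$, uniformly over regular graphs as $\chi(H)\to\infty$. For every nonbipartite graph the same formula holds up to a factor $O(\log^3v(H))$. There are analogous results for every fixed $p$. For all large cliques we also identify the minimizers, for every $r$. Just beyond the phase boundary they are not the two-valued multipartite graphons suggested by the triangle case.
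\end{abstract}

\maketitle

\section{Background}

A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. We write $t(H,W)$ for its homomorphism density, $\EE[f(W)]$ for the integral of $f(W)$, and $I_p(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$. Chatterjee and Varadhan \cite{CV} proved that, for fixed $p$,
\[
\log\PP\bigl(X_H\le r^{e(H)}\EE X_H\bigr)=-(1+o(1))\binom n2\LT_p(H,rp),
\]
where $\LT_p(H,q)=\min\{\EE[I_p(W)]:t(H,W)\le q^{e(H)}\}$. In the \emph{sparse limit} $p\to0$, the function $I_p$ is replaced by $h(x)=x\log x-x+1$. The reduction to a variational problem was carried to sparse graphs by Chatterjee and Dembo \cite{CD}, and to the optimal range of $p$ by Kozma and Samotij \cite{KS}. One speaks of \emph{replica symmetry} when the constant graphon is a minimizer, and of \emph{symmetry breaking} otherwise.

The main result of Zhao \cite[Theorems 2.2 and 2.7]{Zhao} is that every $H$ has replica symmetry for $r$ near $1$, and that every nonbipartite $H$ has symmetry breaking for $r$ near $0$. For a graph with $m$ edges, his replica symmetric interval in the sparse limit has length of order $(\log m)/m$ \cite[Proposition 5.4]{Zhao}. For triangles he placed the sparse threshold between $0.209\dots$ and $0.466\dots$.

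There has been much recent progress in the sparse limit. Chin \cite{Chin} proved that every nonbipartite $H$ has a single threshold $r_H^*$, at which the transition is of first order. Kwan and Pham \cite{KP} solved a penalized form of the triangle problem. Huang and Li \cite{HL} then proved that $r^*_{K_3}=0.209\dots$, and that every minimizer for triangles is constant or has two equal blocks and two values. As noted in \cite{Chin}, the work \cite{KP} also gives two-valued minimizers for a class of graphs containing the cliques, when $r$ is sufficiently small. For general $H$, we know of no replica symmetric interval of larger order than Zhao's.

An obvious competitor to the constant graphon is the complete $(\chi(H)-1)$-partite graphon, which contains no copy of $H$. We prove that for large chromatic number it essentially determines the phase boundary. The asymptotically sharp statement needs a mild assumption on the degrees of $H$, which we have not been able to remove. Our results concern large $\chi(H)$ or involve unspecified constants, and they give nothing new for triangles.

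Section~\ref{sec:results} states the results. Section~\ref{sec:embed} constructs the random embeddings on which the proofs rest. Sections~\ref{sec:general} and~\ref{sec:cliques} treat general graphs and cliques, and Section~\ref{sec:open} lists open problems.

\section{Results}\label{sec:results}

We treat fixed $p$ and the sparse limit together. For $x\in[0,1]$ put $J_p(x)=I_p(px)/I_p(0)$ if $0<p<1$, and $J_0=h$. Minimizers of $\LT_p(H,rp)$ are bounded by $p$, so after rescaling the problem becomes
\begin{equation}\label{eq:P}
\text{minimize }\EE[J_p(W)]\quad\text{subject to }t(H,W)\le r^{e(H)}.
\end{equation}
The case $p=0$ is the sparse limit. The minimum is attained \cite[Lemma 5.1]{Zhao}. We identify graphons that differ by a relabeling or on a null set.

\subsection{General subgraph density}

Let $\lambda(H)$ be the largest adjacency eigenvalue of $H$, and $\bar d(H)$ its average degree. Call a graph with at least one edge \emph{$k$-admissible} if one of the following holds:
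\begin{enumerate}
\item[(A)] $\chi(H)\le k$ and $\lambda(H)\le k^{1/3}\max\{k,\bar d(H)\}$;
\item[(B)] $\chi(H)\log^6v(H)\le k$.
\end{enumerate}
Condition (A) holds for every $k$-colorable graph that is regular or has maximum degree at most $k^{4/3}$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and $p_0<1$ there is $k_0$ with the following property. Let $k\ge k_0$ and $0\le p\le p_0$, and let $H$ be $k$-admissible. If
\[
J_p(r)\le(1-\eps)/k,
\]
then $W\equiv r$ is the unique minimizer of \eqref{eq:P}.

Conversely, for any graph $H$ with an edge, $W\equiv r$ is not a minimizer if $J_p(r)>1/(\chi(H)-1)$.
\end{theorem}

Thus, for fixed $p\in(0,1)$ and regular $H$ with $\chi(H)\to\infty$, the phase boundary lies at
\[
1-r=(1+o(1))\sqrt{\frac{2(1-p)\log\frac1{1-p}}{p\,\chi(H)}}.
\]
The error term does not depend on the order or the degree of $H$.

\subsection{Clique density}

For large cliques we can describe the minimizers for all $r$.

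\begin{theorem}\label{thm:cliques}
For every $p_0<1$ there are $k_0,c,C>0$ such that the following holds for $H=K_{k+1}$, $k\ge k_0$, $0\le p\le p_0$ and $0<r<1$.
\begin{enumerate}
\item[(a)] There is $r^*$ with $\frac1k-e^{-ck^{3/2}}\le J_p(r^*)\le\frac1k$ such that the constant graphon is the unique minimizer of \eqref{eq:P} for $r>r^*$, and is not a minimizer for $r<r^*$. At $r=r^*$ there are both constant and nonconstant minimizers.
\item[(b)] Every nonconstant minimizer is a step function with $k$ classes of equal measure and one exceptional class of measure $0\le\mu_0\le e^{-ck^{3/2}}$. It is invariant under all permutations of the $k$ equal classes.
\item[(c)] In (b), we have $\mu_0>0$ if $\log(1/r)\le e^{c\sqrt k}$, and $\mu_0=0$ if $\log(1/r)\ge e^{C\sqrt k}$.
\end{enumerate}
\end{theorem}

Part (b) reduces \eqref{eq:P} to a problem in five real variables, namely $\mu_0$ and four block values. By (c), the direct analogue of the theorem of Huang and Li is false for large cliques: at the phase boundary, no two-valued $k$-partite graphon is optimal.

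\subsection{Sparse limit}

Since $h(1-\delta)\sim\delta^2/2$ and $h(1-\delta)\ge\delta^2/2$, Theorem~\ref{thm:main} has the following consequences for Chin's threshold.

\begin{corollary}\label{cor:sparse}
Let $H$ range over nonbipartite graphs.
\begin{enumerate}
\item[(a)] For regular $H$ we have $1-r_H^*=\Theta(\chi(H)^{-1/2})$ with absolute constants, and $1-r_H^*=(1+o(1))\sqrt{2/\chi(H)}$ uniformly as $\chi(H)\to\infty$.
\item[(b)] There is an absolute constant $c>0$ such that every $H$ satisfies
\[
\frac{c}{\sqrt{\chi(H)}\,\log^3v(H)}\le1-r_H^*\le\sqrt{\frac2{\chi(H)-1}}.
\]
\item[(c)] The minimum of $1-r_H^*$ over graphs with at most $m$ edges is $(1+o(1))(2/m)^{1/4}$. Over graphs with maximum degree at most $\Delta$, the infimum is $(1+o(1))\sqrt{2/\Delta}$.
\end{enumerate}
\end{corollary}

For (c), use (A) with $k=\lceil\sqrt{2m}\,\rceil+1$ or $k=\Delta+1$, and use cliques for the matching upper bounds. So the optimal replacement for Zhao's $(\log m)/m$ is $(2/m)^{1/4}$.

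\section{Random embeddings}\label{sec:embed}

In this section $0<\eps\le1/2$ is fixed and $k$ is large. Implicit constants and $o(1)$ terms depend only on $\eps$.

For a random vector $X\in[0,1]^S$, let $D(X)\ge0$ be its relative entropy with respect to Lebesgue measure. Let $D(X\mid T)$ be the expected relative entropy of its conditional law given $T$. We use the chain rule, and the fact that conditioning does not decrease $D$. In particular, $D$ is convex under mixtures and superadditive over coordinates. Conditioning on a discrete variable $T$ increases $D$ by at most the Shannon entropy $\Ent(T)$.

Let $B\subseteq[0,1]^2$ be symmetric and of measure $\eta$. Two points \emph{conflict} if they form a pair in $B$. Let $b(x)$ be the measure of the set of points that conflict with $x$.

\begin{proposition}\label{prop:embed}
Let $H$ be $k$-admissible with $m$ edges, and let $\eta\le(1-\eps)/k$. There is a random $X\in[0,1]^{V(H)}$ with $D(X)\le k^{2/5}\eta m$ such that, for every edge $uv$, the pair $(X_u,X_v)$ has a density $\nu$ satisfying
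\begin{equation}\label{eq:nu}
\nu=0\text{ on }B,\qquad\nu=O(1),\qquad\norm{\nu}_2^{-2}\ge1-\tfrac23\eta k.
\end{equation}
\end{proposition}

The conflicts can force $\nu$ to be far from uniform, and this makes it cheaper to destroy copies of $H$ by thinning edges. It will matter that the constant $\frac23$ is less than $1$.

Several known ideas enter the proof. Conditional resampling comes from dependent random choice \cite{FS,CFS} and from the entropy approach to Sidorenko's conjecture \cite{Sz}. Lemma~\ref{lem:frame} is an entropy analogue of the Chv\'atal--Szemer\'edi bound in the Erd\H os--Stone theorem \cite{CS}, built on the Caro--Wei greedy argument \cite{AS}. The use of logarithmically many rounds per color in Lemma~\ref{lem:copies} resembles Alon's bound on choice numbers \cite{Alon}.

\subsection{Graphs satisfying (A)}

A \emph{frame} is a random $K\times\ell$ array $Z=(z_{i,a})$ with entries in $[0,1]$ whose law is invariant under permuting the rows and under permuting the entries of any one row. Write $Z_i$ for row $i$, and $Z_{>i}$ for the later rows.

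\begin{lemma}\label{lem:transfer}
Let $Z$ be a frame with $D(Z)<\infty$, and let $G$ be a graph with $\chi(G)\le k<K$ and $(K-k)\ell\ge2\lambda(G)$. There is a random $X\in[0,1]^{V(G)}$ such that every vertex has the law of $z_{1,1}$, every edge has the law of $(z_{1,1},z_{2,1})$, and
\[
D(X)\le\frac{2v(G)D(Z)}{(K-k)\ell}.
\]
\end{lemma}

\begin{proof}
Fix a proper coloring $c\colon V(G)\to[k]$. Given $C\subseteq[k]$ and an injection $\sigma\colon C\to[K]$, place the vertices with colors in $C$ in steps $i=1,\dots,K$. At step $i$ consider each $v$ with $\sigma(c(v))=i$, and let $N_i(v)$ be the set of its neighbors placed at earlier steps. Using fresh randomness, sample $X_v$ from the conditional law of $z_{i,1}$ given $(X_{N_i(v)},Z_{>i})$.

The triple $(X_v,X_{N_i(v)},Z_{>i})$ has the law of $(z_{i,1},X_{N_i(v)},Z_{>i})$. If a neighbor $u$ was placed at step $j<i$, then $(X_u,X_v)$ has the law of $(X_u,z_{i,1})$, and hence of $(z_{j,1},z_{i,1})$. This gives the required laws. By induction on $i$, the joint law of $Z$ and the vertices placed before step $i$ is invariant under permutations within each of the rows $i,\dots,K$.

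Put $\Delta_v^\sigma=D(z_{i,1}\mid X_{N_i(v)},Z_{>i})$. This equals the relative entropy of $X_v$ given $Z$ and all previously placed vertices. Hence every set $S$ of placed vertices satisfies
\begin{equation}\label{eq:subset}
D(X_S\mid Z)\le\sum_{u\in S}\Delta_u^\sigma.
\end{equation}

Now let $c(v)\notin C$, and let $S$ be the set of neighbors of $v$ with colors in $C$. For $i\notin\sigma(C)$, let $\sigma_i$ extend $\sigma$ by $c(v)\mapsto i$. The processes for $\sigma$ and $\sigma_i$ agree before step $i$. Symmetry within row $i$ and superadditivity give, in the process for $\sigma$,
\[
\ell\Delta_v^{\sigma_i}\le D(Z_i\mid X_{N_i(v)},Z_{>i})\le D(Z_i\mid X_S,Z_{>i}).
\]
Summing over $i$ and using the chain rule and \eqref{eq:subset},
\[
\ell\sum_{i\notin\sigma(C)}\Delta_v^{\sigma_i}\le D(Z\mid X_S)\le D(Z)+D(X_S\mid Z)\le D(Z)+\sum_{u\in S}\Delta_u^\sigma.
\]
By induction on $|C|$, all these quantities are finite.

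Let $M_v$ be the maximum, over sets $C\ni c(v)$, of the average of $\Delta_v^\sigma$ over all injections $\sigma\colon C\to[K]$. At least $K-k$ rows are unused in the last display, so averaging it gives
\[
(K-k)\ell M_v\le D(Z)+\sum_{u\sim v}M_u.
\]
Taking Euclidean norms, we get $\frac12(K-k)\ell\norm{M}_2\le D(Z)\sqrt{v(G)}$. Finally, take $C=[k]$ and a uniformly random $\sigma$. Then \eqref{eq:subset} gives $D(X)\le\sum_vM_v\le\sqrt{v(G)}\norm{M}_2$.
\end{proof}

Call $B$ \emph{tame} if $\eta\le(1-\eps)/k$ and $\sup b=O(1/k)$.

\begin{lemma}\label{lem:frame}
Let $B$ be tame, $K=\lceil(1+\eps/4)k\rceil$ and $\ell\ge1$. There is a $K\times\ell$ frame $Z$ with $D(Z)=O(k\ell^2\log^3k)$ such that the density $\nu$ of $(z_{1,1},z_{2,1})$ vanishes on $B$, is $O(1)$, and satisfies $\norm{\nu}_2^{-2}\ge1-\frac{16}{27}\eta k-o(1)$.
\end{lemma}

\begin{proof}
Put $n=\lceil2k\log(4/\eps)\rceil$, $L=\lceil\ell\log k\rceil$ and $R(x)=\min\{1,1/(2kb(x))\}$. Comparison with the geometric series of ratio $1-\max\{b(x),1/(2k)\}$ gives
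\[
\sum_{j<n}(1-b(x))^j\ge s(x):=2k(1-\eps/4)R(x).
\]
Let $\omega(x)\le1$ be the ratio of the right side to the left side. Since $2R\ge2-kb$, we have $N:=\int s\ge(1+\eps/2)k$.

\emph{The process.} There are $n$ rounds. In round $i$, the points still alive from earlier rounds divide $[0,1]$ into cells, according to which of them a point conflicts with. Choose a cell with probability equal to its measure, denoted $\gamma_i$. Kill the living points that conflict with this cell, and create $L$ independent uniform points in it. After the last round, keep each living point $x$ independently with probability $\omega(x)$. Call the kept points \emph{survivors}. Survivors from different rounds do not conflict.

Let $Y$ be the array of all $nL$ points. Let $O$ record the fate of each label, including the round in which it was killed. Then $\Ent(O)\le nL\log(n+1)$. The quantity $\EE\log(1/\gamma_i)$ is the entropy of the set of labels killed in round $i$, conditional on the history. So $\sum_i\EE\log(1/\gamma_i)\le\Ent(O)$. The density of $(Y,O)$ is at most $\prod_i\gamma_i^{1-L}$, and therefore
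\begin{equation}\label{eq:YO}
D(Y\mid O)\le(L-1)\Ent(O)+\Ent(O)=O(k\ell^2\log^3k).
\end{equation}

\emph{Selecting the rows.} Independently mark a uniformly random label in each round. Let $y_i$ be the marked point of round $i$, and let $A$ be the set of rounds whose marked point survives. Each $y_i$ is uniform given all earlier rounds, and round $i$ kills exactly the living points that conflict with $y_i$. Thus the $y_i$ are independent and uniform, and
\[
\PP(i\in A\mid y_i=x)=s_i(x):=\omega(x)(1-b(x))^{n-i},\qquad\sum_is_i=s.
\]
Let $b(x,x')$ be the measure of the set of points conflicting with both $x$ and $x'$. For $i<j$,
\begin{align*}
\PP(i,j\in A\mid y_i=x,y_j=x')&\le\omega(x)\omega(x')(1-b(x))^{j-i-1}\bigl(1-b(x)-b(x')+b(x,x')\bigr)^{n-j}\\
&\le s_i(x)s_j(x')+\xi(x,x'),
\end{align*}
where $\xi(x,x')=b(x)+b(x')+nb(x,x')$. Tameness gives $\xi=O(1)$ and $\iint\xi=2\eta+n\int b^2=O(1/k)$. Hence $|A|$ has mean $N$ and variance $O(k)$.

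Let $A'\subseteq A$ consist of the rounds in $A$ with at least $\ell$ survivors. Then $\EE|A\setminus A'|\le n\ell/L=o(k)$. By the inequalities of Chebyshev and Markov, with probability $1-o(1)$ we have $|A'|\ge(1-o(1))N\ge K$. Condition on this event. Choose a uniformly random ordered $K$-tuple of distinct rounds from $A'$, and in each of them a uniformly random ordered $\ell$-tuple of distinct survivors. This is the frame $Z$. Given $O$, the event and the choice of labels are independent of $Y$. So \eqref{eq:YO} gives the bound on $D(Z)$.

\emph{The pair density.} Given $Y$, $O$ and $A$, the marks in the rounds of $A$ are independent and uniform among the survivors. So $(z_{1,1},z_{2,1})$ has the law of $(y_i,y_j)$ for a random pair of distinct $i,j\in A'$. It follows that
\[
\nu(x,x')\le(1+o(1))N^{-2}\bigl(s(x)s(x')+n^2\xi(x,x')\bigr).
\]
Thus $\nu=O(1)$ and $\norm{\nu}_2\le\int R^2/(\int R)^2+o(1)$. Where $R<1$, we have $(1-R)^2=2R(1-R)^2kb\le\frac8{27}kb$. Therefore
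\[
\frac{(\int R)^2}{\int R^2}\ge2\int R-\int R^2=1-\int(1-R)^2\ge1-\tfrac8{27}\eta k.
\]
Squaring completes the proof.
\end{proof}

\subsection{Graphs satisfying (B)}

\begin{lemma}\label{lem:copies}
Let $B$ be tame, let $H$ satisfy (B), and let $G\subseteq H$. There is a random $X\in[0,1]^{V(G)}$ with no conflicting edge, with all vertex and edge densities at most $1+o(1)$, and with
\[
D(X)=O\bigl(e(G)k^{-2/3}\log k+v(G)\log k\bigr).
\]
\end{lemma}

\begin{proof}
Put $s=\lceil\log v(H)\rceil=O(k^{1/6})$. Properly color $G$ with $\chi(H)$ colors, and give each color $s$ consecutive rounds. Condition (B) and the bound $\chi(H)\le v(H)$ imply that $\theta:=\chi(H)s\sup b=o(1)$.

In round $i$, draw a fresh uniform point $y_i$. For each vertex $v$ of the current color, independently draw a \emph{copy} of $v$. It is uniform among the points that conflict with exactly the same earlier copies of neighbors of $v$ as $y_i$ does. Each copy is uniform given all earlier rounds. Its expected relative entropy, given those rounds and $y_i$, is the conditional entropy of its pattern of conflicts. This is $O(s\deg(v)k^{-1}\log k)$. So the array of all copies has relative entropy $O(s^2e(G)k^{-1}\log k)$.

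A copy \emph{survives} if it conflicts with no $y_i$ from a round of a later color. Surviving copies of adjacent vertices do not conflict. The $s$ copies of a vertex all fail to survive with probability at most $\theta^s$, and $v(H)\theta^s=o(1)$. Condition on every vertex having a surviving copy, and let $X_v$ be the first one. The indices of the first surviving copies, with a special value for failure, have entropy at most $v(G)\log(s+1)$. This gives the bound on $D(X)$.

Fix an edge $uv$, and consider the process before conditioning. From each round take the copy of $u$ or of $v$ if there is one, and $y_i$ otherwise. These points are independent and uniform. A copy of $u$ or $v$ survives exactly when it conflicts with none of these points from a later color. Given the $a$th copy of $u$ and the $a'$th copy of $v$, all earlier copies of both vertices fail with probability at most $\theta^{a+a'-2}$, as one sees by revealing the points in reverse order. Summing over $a$ and $a'$ bounds the density of $(X_u,X_v)$ by $(1+o(1))(1-\theta)^{-2}$. A single vertex is handled in the same way.
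\end{proof}

\subsection{Proof of Proposition~\ref{prop:embed}}

Suppose first that $\eta k\ge0.01$. In this case we prove \eqref{eq:nu} with $0.62$ in place of $\frac23$.

\emph{Vertices of large degree.} Let $G$ be the subgraph induced by the vertices of degree at least $k/\log k$. Then
\[
v(G)\le\frac{2m\log k}{\max\{k,\bar d(H)\}}.
\]
The set $\Omega=\{x:b(x)\le400/(\eps k)\}$ has measure at least $1-\eps\eta k/400$. With respect to normalized measure on $\Omega$, the set $B$ has measure at most $(1+\eps/100)\eta$, and it is tame with $\eps/2$ in place of $\eps$.

Embed $G$ in $\Omega$. In case (A), use Lemmas~\ref{lem:transfer} and~\ref{lem:frame} with $\ell=O(1+\lambda(H)/k)$. In case (B), use Lemma~\ref{lem:copies}. Returning to Lebesgue measure adds $O(v(G))$ to $D$ and multiplies $\norm{\nu}_2^{-2}$ by $|\Omega|^2$. In both cases $D(X_{V(G)})=O(mk^{-2/3}\log^4k)$. Every vertex or edge density $\nu$ is $O(1)$ and satisfies $\norm{\nu}_2^{-2}\ge1-0.61\eta k$.

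\emph{The other vertices.} Place them in order of nonincreasing degree $d_v$. Let $X_v$ be uniform among the points $x$ with $4d_vb(x)\le1$ that conflict with no neighbor already placed. Each such neighbor $u$ has $4d_vb(X_u)\le1$. So the excluded set has measure
\[
\xi_v\le4\eta d_v+\sum_ub(X_u)\le\tfrac12.
\]
Thus $X_v$ has conditional density at most $1+2\xi_v\le2$, and $\EE\xi_v=O(d_v/k)=o(1)$. These vertices add $O(m/k)$ to $D(X)$, so $D(X)\le k^{2/5}\eta m$.

If an earlier neighbor $u$ has density $\rho$, then the density $\nu$ of $(X_u,X_v)$ is $O(1)$, and $\norm{\nu}_2^2\le\norm{\rho}_2^2+O(\EE\xi_v)$. Here either $u\in V(G)$ or $\norm{\rho}_2^2=1+o(1)$. This finishes the case $\eta k\ge0.01$.

\emph{Small $\eta$.} If $\eta=0$, take $X$ uniform. If $0<\eta k<0.01$, we use a tensor power. Choose an integer $M$ with $0.02\le M\eta k\le0.03$. Let two points of $[0,1]^M$ conflict if they conflict in some coordinate. The measure $\tilde\eta$ of conflicting pairs satisfies $0.01/k\le\tilde\eta\le M\eta$. The first case gives an embedding $\tilde X$ whose edge densities satisfy $\norm{\tilde\nu-1}_2^2\le\frac23M\eta k$.

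Let $X$ be the projection of $\tilde X$ to a uniformly random coordinate. Superadditivity gives $D(X)\le D(\tilde X)/M\le k^{2/5}\eta m$. If $\nu_1,\dots,\nu_M$ are the marginals of $\tilde\nu$, then the functions $\nu_j-1$ are projections of $\tilde\nu-1$ onto mutually orthogonal subspaces. Hence their average $\nu-1$ satisfies $\norm{\nu-1}_2^2\le\frac23\eta k$, which gives \eqref{eq:nu}. \qed

\section{General subgraph lower tails}\label{sec:general}

From now on $0\le p\le p_0$ and $J=J_p$, and constants may depend on $p_0$. We have $J(0)=1$ and $J(1)=J'(1)=0$. Also $J''(x)=c_p/(x(1-px))$, where $c_p=p/I_p(0)$ and $c_0=1$. Hence
\begin{equation}\label{eq:J}
xJ''(x)\asymp1,\quad-J'(x)\asymp\log(1/x),\quad J(x)\asymp(1-x)^2,\quad1-J(x)=O(x\log(e/x)).
\end{equation}

\subsection{Replica symmetry}

As in \cite[Section 5]{Zhao}, we compare $J$ with a linear function of $\log W$. The embedding allows us to avoid the pairs on which that comparison fails.

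\begin{proposition}\label{prop:RS}
Fix $\eps>0$. Let $k$ be large, let $H$ be $k$-admissible, and put $\zeta=k^{-200}$. Suppose that
\[
t(H,W)\le r^{e(H)},\qquad\EE[J(W)]\le J(r)\le\frac1{k-1},\qquad|\{W<\zeta\}|\le\frac{1-\eps}k.
\]
Then $W\equiv r$.
\end{proposition}

\begin{proof}
We may assume $\eps\le1/2$. Apply Proposition~\ref{prop:embed} to $B=\{W<\zeta\}$. Put $\delta=\log(1/r)=O(k^{-1/2})$, and let $f=\log(1/W)$ off $B$ and $f=0$ on $B$. Jensen's inequality gives
\[
\log t(H,W)\ge-\sum_{uv\in E(H)}\EE f(X_u,X_v)-D(X).
\]
So the density $\nu$ of some edge satisfies
\begin{equation}\label{eq:edge}
\EE[\nu f]\ge\delta-k^{2/5}\eta.
\end{equation}

Let $g(u)=J(e^{-u})$ and $s=g'(\delta)=O(k^{-1/2})$. We claim that, for $0\le u\le\log(1/\zeta)$ and $0\le w=O(1)$,
\begin{equation}\label{eq:tangent}
g(u)\ge J(r)+sw(u-\delta)-\frac{1.1}k(w-1)^2,
\end{equation}
with strict inequality if $w=1$ and $u\ne\delta$. On $[0,k^{-1/8}]$ we have $g''\ge\kappa$, where $\kappa=(1-o(1))J''(1)$. So in this range
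\[
g(u)\ge J(r)+s(u-\delta)+\tfrac\kappa2(u-\delta)^2.
\]
Completing the square gives \eqref{eq:tangent}, because $s^2/(2\kappa)=(1+o(1))J(r)\le1.1/k$. For $u\ge k^{-1/8}$, the left side of \eqref{eq:tangent} is $\Omega(k^{-1/4})$, while the right side is at most $O(k^{-1/2}\log k)$. This proves the claim.

Put $\alpha=\norm{\nu}_2^{-2}\le1$, so that $\EE[(\alpha\nu-1)^2]=1-\alpha\le\frac23\eta k$. Off $B$, apply \eqref{eq:tangent} with $u=f$ and $w=\alpha\nu$. On $B$ we have $\nu=0$ and $J(W)\ge J(r)+0.99$. Integrating and using \eqref{eq:edge},
\[
\EE[J(W)]\ge J(r)+\eta\bigl(0.99-sk^{2/5}-1.1\cdot\tfrac23\bigr)\ge J(r)+\eta/5.
\]
Hence $\eta=0$, and then $\nu\equiv1$. The strict form of \eqref{eq:tangent} now gives $f\equiv\delta$.
\end{proof}

Suppose $J(r)\le(1-\eps)/k$, and let $W$ be feasible with $\EE[J(W)]\le J(r)$. Then
\[
|\{W<\zeta\}|\le J(r)/J(\zeta)\le(1-\eps/2)/k.
\]
So $W\equiv r$, which proves the first part of Theorem~\ref{thm:main}.

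\subsection{Symmetry breaking}

The balanced complete $(\chi(H)-1)$-partite graphon has $t(H,W)=0$ and $\EE[J(W)]=1/(\chi(H)-1)$. This proves the second part of Theorem~\ref{thm:main}.

\section{Clique lower tails}\label{sec:cliques}

Let $H=K_{k+1}$ with $k$ large, and let $m=\binom{k+1}2$. Fix a nonconstant minimizer $W$ of \eqref{eq:P}, where $0<r<1$. Write
\[
F=\EE[J(W)]\le\min\{J(r),1/k\},\qquad t=t(H,W),\qquad\phi(w)=-wJ'(w),\qquad z=\EE[\phi(W)].
\]
A quantity is \emph{negligible}, written $\negl$, if it is $O(e^{-ck^{3/2}})$ for some constant $c>0$. It remains negligible when raised to a fixed positive power or multiplied by $e^{O(k\log k)}$. Pointwise statements are meant almost everywhere.

\subsection{Approximate structure}

We use the following theorem of Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh \cite[Theorem 1.2]{BBC}. If at least $d$ edges must be deleted from an $n$-vertex graph $G$ to make it $k$-partite, then the number of copies of $K_{k+1}$ in $G$ is at least
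\begin{equation}\label{eq:supersat}
\frac{n^{k-1}}{e^{2k}k!}\Bigl(e(G)+d-\Bigl(1-\frac1k\Bigr)\frac{n^2}2\Bigr).
\end{equation}

\begin{lemma}\label{lem:coarse}
The density $t$ is negligible, and $z\le k^{-50}$. There is a partition $V_1,\dots,V_k$ of $[0,1]$ with $\bigl||V_i|-1/k\bigr|\le k^{-48}$ such that $W$ is within $k^{-48}$ in $L^1$ of the complete multipartite graphon on these parts.
\end{lemma}

\begin{proof}
Let $\zeta=(k+1)^{-200}$ and $B=\{W<\zeta\}$, and write $\eta=|B|=(1-\gamma)/k$. Apply Proposition~\ref{prop:RS} with $k+1$ in place of $k$ and $\max\{r,J^{-1}(1/k)\}$ in place of $r$. It gives $\gamma\le o(1)$. Hence $J(r)\ge F\ge1/(2k)$, and $t\le r^m$ is negligible. Since $F\le1/k$,
\begin{equation}\label{eq:offB}
\EE[J(W)1_{B^c}]\le(\gamma+k^{-199})/k.
\end{equation}

Suppose that $\gamma>k^{-100}$. Let $f=\log(1/W)1_{B^c}\le f_0:=201\log k$. By \eqref{eq:J} and \eqref{eq:offB}, $\EE f=O(\sqrt{\gamma/k})$. Draw $n=2\lceil k\log(2/\gamma)\rceil$ independent uniform points $y_i$. The expected number of them that conflict with no later point is at least
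\[
\sum_{j<n}(1-\eta)^j\ge\frac{1-\gamma/2}\eta\ge(1+\gamma/2)k.
\]
So with probability at least $\gamma k/(2n)\ge k^{-101}$, some $k+1$ of the points are free of conflicts.

Let $\Sigma=\sum_{i<j}f(y_i,y_j)$. As in Hoeffding's treatment of $U$-statistics, split the pairs into $n-1$ perfect matchings. Convexity gives $\EE\exp(\Sigma/((n-1)f_0))\le\exp(n\EE f/f_0)$. Therefore
\[
\PP\bigl(\Sigma\ge n^2\EE f+k^{5/4}\bigr)\le\exp\bigl(-k^{5/4}/(nf_0)\bigr)=o(k^{-101}).
\]
Also $n^2\EE f=O(k^{3/2}\sqrt\gamma\log^2(2/\gamma))=o(k^{3/2})$. Thus $n^{k+1}t\ge\exp(-o(k^{3/2}))$, which contradicts the negligibility of $t$.

So $\gamma\le k^{-100}$, and the left side of \eqref{eq:offB} is at most $2k^{-101}$. By \eqref{eq:J}, this gives $z\le k^{-50}$. It also shows that $G=\{W\ge1-1/k\}$ satisfies
\[
|G|\ge1-1/k-2k^{-98},\qquad\norm{W-1_G}_1\le k^{-50}.
\]
Moreover, $t(H,1_G)\le e^{O(k)}t$ is negligible. Approximating $G$ by finite graphs and applying \eqref{eq:supersat}, we obtain a partition with $\sum_i|G\cap V_i^2|\le3k^{-98}$. Then
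\[
\sum_i(|V_i|-1/k)^2+\sum_{i\ne j}|(V_i\times V_j)\setminus G|=1-|G|-\frac1k+\sum_i|G\cap V_i^2|\le5k^{-98},
\]
and the lemma follows.
\end{proof}

\subsection{Optimality conditions}

Define
\[
t'(x,y)=\int\prod_{i=1}^{k-1}W(x,u_i)W(y,u_i)\prod_{i<j}W(u_i,u_j)\,du,\qquad t_x=\int W(x,y)t'(x,y)\,dy.
\]
The first condition below is the Lagrange condition of \cite[Lemma 5.1]{Zhao}. The other two come from moving vertex mass, in the manner of Zykov symmetrization.

\begin{lemma}\label{lem:opt}
We have $t=r^m$ and $W>0$. With $\beta=z/t$,
\begin{align}
-J'(W(x,y))&=\beta t'(x,y),\label{eq:EL}\\
\int J(W(x,y))\,dy+\frac\beta kt_x&=F+\frac zk,\label{eq:row}\\
J(w)+\frac\beta kw^kt(K_k,W)&\ge F+\frac zk\qquad\text{for all }w\in[0,1].\label{eq:new}
\end{align}
In particular, $\beta t_x=\int\phi(W(x,y))\,dy$.
\end{lemma}

\begin{proof}
If $t<r^m$, then $(1-u)W+u$ is feasible and cheaper for small $u>0$. So $t=r^m$.

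Extend $J$ by zero on $[1,\infty)$. By truncation, $W$ remains optimal among bounded nonnegative kernels. Make a perturbation of size $u\to0$, changing $t$ to $t_u=t+O(u)$, and restore the constraint by multiplying the kernel by $(t/t_u)^{1/m}$. Since $\phi$ is bounded and continuous, this multiplication changes the cost by $\beta(t_u-t)/m+o(u)$. Hence no such perturbation decreases $\mathcal L=F+\beta t/m$ to first order.

Raising $W$ where it vanishes would do so, because $J'(0)=-\infty$. Thus $W>0$. Perturbing $W$ on sets where it is bounded away from zero gives \eqref{eq:EL}. Changing the vertex measure by a bounded function of mean zero shows that the left side of \eqref{eq:row} is constant, since $(k+1)/m=2/k$. Integration identifies the constant. Adding a class of measure $u$, joined to everything with weight $w$, gives \eqref{eq:new}.
\end{proof}

\subsection{Types of vertices}

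Put $\tau=k!/k^k\ge e^{-k}$ and $\Lambda=\beta\tau$.

\begin{lemma}\label{lem:types}
There is a partition $U_0,U_1,\dots,U_k$ of $[0,1]$, with measures $\mu_i$, that has the following properties. Here $i\ne j$ range over $[k]$.
\begin{enumerate}
\item[(a)] $\mu_0=\negl$, $\mu_i=1/k+\negl$ and $F=1/k+\negl$.
\item[(b)] On $U_i^2$ we have $\log(1/W)\asymp\Lambda=\Omega(k^{3/2})$. On $U_i\times U_j$ we have $W=1-\negl$.
\item[(c)] If $a$ is the essential supremum of $W$ on $\bigcup_{i\ge1}U_i^2$, then $\beta^2(a+\mu_0)$ is negligible.
\item[(d)] If $\mu_0>0$, then $\Lambda=e^{\Theta(\sqrt k)}$ and $W=1-o(1)$ on $U_0\times[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_i(x)$ be the mean of $W(x,\cdot)$ on $V_i$. By \eqref{eq:row}, Lemma~\ref{lem:coarse} and convexity, $\sum_iJ(w_i(x))\le1+k^{-46}$. Put $U_i=\{x:w_i(x)\le k^{-10}\}$. For $x\in U_i$ and $j\ne i$, \eqref{eq:J} gives $w_j(x)\ge1-k^{-4}$. So these sets are disjoint, and Markov's inequality gives $|U_i\triangle V_i|\le k^{-35}$. Let $U_0$ be the remainder.

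\emph{Proof of (a).} For $x,y\in U_i$, choose a uniform point in each $V_j$ with $j\ne i$. The inequality $\prod a_l\ge1-\sum(1-a_l)$, valid for $a_l\in[0,1]$, then gives $t'(x,y)\ge\tau/2$. For $x\in U_0$, choose a point in each $V_j$ with density proportional to $W(x,\cdot)$. These densities are at most $2k^{11}$, so the same inequality gives
\[
t_x\ge\tfrac12k!\prod_j\bigl(|V_j|w_j(x)\bigr)\ge e^{-O(k\log k)}.
\]
Since $t=\int t_x\,dx=\EE[Wt']$, both $\mu_0$ and $\int_{U_i^2}W$ are negligible. Hence
\[
\frac1k\ge F\ge\sum_{i\ge1}\mu_i^2+\sum_{i\ne j}\int_{U_i\times U_j}J(W)-\negl.
\]
This proves (a). It also shows that $W$ is at negligible $L^1$ distance from the complete multipartite graphon on $U_1,\dots,U_k$. Therefore $z=\negl$. Writing $\langle\cdot\rangle_j$ for the mean over $U_j$, we also get
\begin{equation}\label{eq:tprime}
t'(x,y)=\tau\sum_{i=1}^k\prod_{j\ne i}\langle W(x,\cdot)W(y,\cdot)\rangle_j+\negl.
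\end{equation}

\emph{Proof of (b) and (c).} For $x,y\in U_i$ we have $\langle W(x,\cdot)\rangle_i\le2k^{-10}$, so $\tau/2\le t'(x,y)\le2\tau$. By \eqref{eq:EL}, $\log(1/W)\asymp\Lambda$ on $U_i^2$. The mean of $W$ there is negligible, so $\Lambda=\Omega(k^{3/2})$. Since $\beta\le e^k\Lambda$, we get $\beta^2a=\negl$. If $\mu_0>0$, then $\beta t_x=O(1)$ for $x\in U_0$, whence $\beta\le e^{O(k\log k)}$. This proves (c).

Among any $k+1$ points, one lies in $U_0$ or two share a class. So $t'\le k^2a+k\mu_0$ on $U_i\times U_j$, and \eqref{eq:EL} completes the proof of (b).

\emph{Proof of (d).} Fix $x\in U_0$, and now write $w_i=\langle W(x,\cdot)\rangle_i\ge k^{-10}/2$. For $y\in U_i$, part (b), \eqref{eq:EL} and \eqref{eq:tprime} give
\[
-J'(W(x,y))=\Lambda\prod_{j\ne i}w_j+\negl.
\]
Thus $W(x,y)=w_i+\negl$ on $U_i$. Put $\xi=\Lambda\prod_jw_j\ge e^{-O(k\log k)}$. Using \eqref{eq:row} for the second identity, we obtain
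\begin{equation}\label{eq:system}
\phi(w_i)=\xi+\negl\quad(1\le i\le k),\qquad\sum_iJ(w_i)+\xi=1+\negl.
\end{equation}
Some $J(w_i)$ is at most $2/k$, so $\xi=O(k^{-1/2})$. By \eqref{eq:J}, each $w_i$ satisfies either $w_i=O(\xi)$ or $1-w_i\asymp\xi$. The first alternative holds for at most one index, since it makes $J(w_i)=1-o(1)$.

Suppose it holds for $i=1$. Then
\[
k\xi^2\asymp\sum_{j\ge2}J(w_j)=1-J(w_1)-\phi(w_1)+\negl=\int_0^{w_1}wJ''(w)\,dw+\negl=O(\xi).
\]
So $\xi=O(1/k)$ and $\prod_{j\ge2}w_j=\Omega(1)$. It follows that $\Lambda=O(|J'(w_1)|)=O(\log k)$, contrary to (b).

Hence $1-w_i\asymp\xi$ for all $i$, and \eqref{eq:system} gives $\xi\asymp k^{-1/2}$. So $\prod_jw_j=e^{-\Theta(\sqrt k)}$ and $\Lambda=e^{\Theta(\sqrt k)}$. Finally, for $x,y\in U_0$, \eqref{eq:tprime} gives $\beta t'(x,y)\le k\xi e^{-\Omega(\sqrt k)}+\negl=o(1)$. Thus $W=1-o(1)$ on $U_0^2$ as well.
\end{proof}

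\subsection{Exact structure}

We prove Theorem~\ref{thm:cliques}(b) by a convexity argument. Parametrize each class of positive measure by $[0,1]$. Then $W$ is described by the masses $\mu_i$ and kernels $W_{ij}$ on $[0,1]^2$. Call the blocks $W_{ii}$ with $i\ge1$ \emph{inner}.

Form a second description by permuting the classes $1,\dots,k$ and applying a measure-preserving bijection to each class. Join the two descriptions by a path along which the masses and the inner kernels vary linearly, and all other kernels vary geometrically. The mass $\mu_0$ is constant along the path. By \eqref{eq:EL} and \eqref{eq:row}, the derivative of $\mathcal L=F+\beta t/m$ vanishes at both ends.

Use dots for derivatives along the path. Put $u_{ij}=\log(1/W_{ij})$ and
\[
M=\max_i|\dot\mu_i|,\qquad P^2=\sum_{\text{inner}}\mu_i^2\iint\dot W_{ii}^2,\qquad Q^2=\sum_{\text{not inner}}\mu_i\mu_j\iint\dot u_{ij}^2.
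\]
On the inner blocks we have $J=1-o(1)$, $(J')^2=o(J'')$ and $J''=\Omega(1/a)$. So they contribute at least $M^2+\Omega(P^2/a)$ to $\ddot F$.

On the other blocks, $g(u)=J(e^{-u})$ has $g''=\Omega(1)$, by Lemma~\ref{lem:types}(b) and (d). This contributes $\Omega(Q^2)$. The remaining terms differentiate the masses, and their sum is at most $\negl M(M+Q)$ in absolute value. Indeed, $g$ and $g'$ are negligible between distinct classes $i,j\ge1$. For a block between $U_0$ and $U_i$, the mass $\mu_0\mu_i$ is linear along the path, and Cauchy--Schwarz bounds the mixed term by $O(\sqrt{k\mu_0}\,MQ)$. Hence
\[
\ddot F=\Omega(M^2+P^2/a+Q^2).
\]

Expand $t$ according to the classes of the $k+1$ vertices. Each integrand is a product of masses, inner factors and other factors. The product of the other factors is log-linear along the path, so its second derivative is nonnegative. By Cauchy--Schwarz, the terms that differentiate an inner factor total $O(k^4)P(P+Q+M)$. The terms that are left differentiate a mass, and total $O(k^4)\sqrt t\,M(M+Q)$. Along the path, $t\le k^2a+(k+1)\mu_0$. Therefore Lemma~\ref{lem:types}(c) gives
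\[
\beta\ddot t\ge-\negl\,(M^2+P^2/a+Q^2).
\]

So $\ddot{\mathcal L}>0$ throughout, unless $M=P=Q=0$. Since $\dot{\mathcal L}$ vanishes at both ends, the two descriptions coincide. Invariance under all the bijections forces each $W_{ij}$ to be constant, and invariance under the permutations gives the symmetry in (b). \qed

\subsection{The phase diagram}

We first prove Theorem~\ref{thm:cliques}(c). If $\mu_0>0$, then $\Lambda\le e^{O(\sqrt k)}$ and $r^m=t\ge\frac12\tau\mu_1^2e^{-O(\Lambda)}$. So $\log(1/r)\le e^{O(\sqrt k)}$.

If $\mu_0=0$, apply \eqref{eq:new} with $J(w)=1/(2k)$. Here $w^k=e^{-\Omega(\sqrt k)}$, $t(K_k,W)\le2\tau$ and $F=1/k+\negl$. It follows that $\Lambda\ge e^{\Omega(\sqrt k)}$. Since $r^m=t\le k^2a\le k^2e^{-\Omega(\Lambda)}$, we get $\log(1/r)\ge e^{\Omega(\sqrt k)}$. This proves (c).

For (a), we use Zhao's scaling argument \cite[Section 4.2]{Zhao}. Let $r^*$ be the supremum of the values of $r$ that admit a nonconstant minimizer. The second part of Theorem~\ref{thm:main} and Lemma~\ref{lem:types}(a) give $1/k-\negl\le J(r^*)\le1/k$.

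Suppose $W$ is a nonconstant minimizer at $r$, and let $s<1$. We claim that the constant graphon is not a minimizer at $sr$. This is known if $J(sr)>1/k$. Otherwise $1-s$ is negligible, because $J(r)\ge1/k-\negl$. For $s\le u\le1$, we then have $\EE[\phi(uW)]=\negl$ and $\phi(ur)\asymp k^{-1/2}$. Hence
\[
\EE[J(sW)]-\EE[J(W)]=\int_s^1\EE[\phi(uW)]\frac{du}u<\int_s^1\phi(ur)\frac{du}u=J(sr)-J(r).
\]
So $sW$ is feasible at $sr$ and cheaper than the constant graphon. This proves the claim, and with it (a) for $r\ne r^*$.

The value of \eqref{eq:P} is continuous in $r$, again by scaling. So the constant graphon is a minimizer at $r^*$. As $r\uparrow r^*$, a subsequential limit of the step functions in (b) gives a nonconstant minimizer there. \qed

\section{Open problems}\label{sec:open}

\begin{itemize}
\item \textbf{Irregular graphs.} Does Theorem~\ref{thm:main} hold for every graph with $\chi(H)\le k$? It would suffice to prove Proposition~\ref{prop:embed} for all such graphs. We do not know whether $r_H^*$ is bounded away from $1$ over all $3$-chromatic graphs.
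\item \textbf{Small cliques.} Which is the smallest clique whose minimizers can have an exceptional class? By \cite{HL}, triangles have none in the sparse limit.
\item \textbf{Triangles at fixed $p$.} Determine the phase boundary between the two curves of \cite[Theorem 2.1]{Zhao}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, Choice numbers of graphs: a probabilistic approach, \emph{Combin. Probab. Comput.} 1 (1992), 107--114.
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BBC} J. Balogh, N. Bushaw, M. Collares, H. Liu, R. Morris and M. Sharifzadeh, The typical structure of graphs with no large cliques, \emph{Combinatorica} 37 (2017), 617--632.
\bibitem{CD} S. Chatterjee and A. Dembo, Nonlinear large deviations, \emph{Adv. Math.} 299 (2016), 396--450.
\bibitem{CV} S. Chatterjee and S. R. S. Varadhan, The large deviation principle for the Erd\H os--R\'enyi random graph, \emph{European J. Combin.} 32 (2011), 1000--1017.
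\bibitem{Chin} B. Chin, A first order phase transition for lower tails in sparse random graphs, arXiv:2610.27457.
\bibitem{CS} V. Chv\'atal and E. Szemer\'edi, On the Erd\H os--Stone theorem, \emph{J. London Math. Soc.} (2) 23 (1981), 207--214.
\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, An approximate version of Sidorenko's conjecture, \emph{Geom. Funct. Anal.} 20 (2010), 1354--1366.
\bibitem{FS} J. Fox and B. Sudakov, Density theorems for bipartite graphs and related Ramsey-type results, \emph{Combinatorica} 29 (2009), 153--196.
\bibitem{HL} D. Huang and S. Li, The lower tail of triangle counts in sparse random graphs, arXiv:2610.32879.
\bibitem{KS} G. Kozma and W. Samotij, Lower tails via relative entropy, \emph{Ann. Probab.} 51 (2023), 665--698.
\bibitem{KP} M. Kwan and H. T. Pham, Nonlinear lower-tail large deviations at criticality, arXiv:2610.10233.
\bibitem{Sz} B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.
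\bibitem{Zhao} Y. Zhao, On the lower tail variational problem for random graphs, \emph{Combin. Probab. Comput.} 26 (2017), 301--320; arXiv:1502.00867.
\end{thebibliography}

\end{document}
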